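\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Nlc}{\operatorname{Nlc}}

\begin{document}

\title[Boundedness of threefold Mori fibrations of Fano type]
{A short proof of the boundedness of threefold Mori fibrations of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorem that $3$-folds of $\epsilon$-Fano type
with Mori fibration structures form a bounded family. It rests on two
elementary estimates on smooth surfaces, one for log canonical thresholds and
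one for second Chern classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb{C}$. Our terminology is fixed in
Subsection \ref{notation}.

We say that a normal projective variety $X$ is \emph{of $\epsilon$-Fano type}
if it carries an effective $\bQ$-divisor $B$ with $(X,B)$ $\epsilon$-klt and
$-(K_X+B)$ ample. The Borisov--Alexeev--Borisov (BAB) conjecture predicted that
such varieties are bounded once the dimension and $\epsilon>0$ are fixed. It
was proved by Alexeev for surfaces \cite{Alexeev, AM} and by Birkar in general
\cite{Bir19, Bir21}. Before Birkar's work, Jiang treated the end products of
the minimal model program in dimension three.

\begin{thm}[{\cite[Theorem 1.3]{Jiang}}]\label{main}
For each $0<\epsilon<1$, the $3$-folds of $\epsilon$-Fano type which admit a
Mori fibration structure form a bounded family.
\end{thm}

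We know of two earlier routes to this statement. One is to deduce it from
Birkar's theorem, whose proof requires the theory of complements. The other is
Jiang's direct proof. It imports two theorems on surfaces from separate papers:
a lower bound for $\alpha$-invariants \cite[Theorem 2.8]{JiangVol}, and a lower
bound for the log canonical threshold of the boundary
\cite[Theorem 1.7]{JiangBir}. It also uses the generic semi-positivity of the
tangent sheaf, obtained as in \cite{KMMT} from the cone of nef curves and
deformations of rational curves, and Miyaoka's theorem on the
pseudo-effectivity of $c_2$ \cite{Miyaoka}.

The proof given here keeps Jiang's overall plan but needs none of these four
results, nor the connectedness lemma. No statement of
\cite{Jiang, JiangBir, JiangVol, Bir19, Bir21} is assumed. As in \cite{Jiang},
we quote Kawamata's theorem when the base is a point, and results of Alexeev
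and Birkar to bound the base when it is a surface (Subsection \ref{known}).
Apart from textbook facts, the only input that does not occur in \cite{Jiang}
is that log canonical thresholds on a smooth surface are computed by weighted
blow-ups (Theorem \ref{weighted}). This has a short local proof in
\cite{Kawakita}.

\subsection{Sketch of the proof}
The plan is to find an ample Weil divisor of bounded degree on $X$, and then to
bound its Cartier index. The starting point is the following estimate.

\begin{thm}\label{surface}
Let $0<\epsilon<1$ and $d\geq 1$. Let $(S,B)$ be an $\epsilon$-lc pair with $S$
a smooth projective surface. Suppose that $A$ is an ample Cartier divisor such
that $A-K_S$ is nef and $A\cdot B\leq d$. Then $(S,(1+\lambda)B)$ is klt for
every rational number $0\leq \lambda\leq \epsilon^3/(108d^2)$.
\end{thm}

On monomial valuations, the order of $B$ is a concave function of one real
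variable $t$. We control it by Dirichlet's approximation theorem when $t$ is
small, and by the genus formula when $t$ is large. This single estimate gives
both the ampleness and the degree bound in the next theorem, which should be
compared with \cite[Theorem 1.4]{Jiang} and the main theorem of
\cite{JiangBir}.

\begin{thm}\label{polarization}
For each $0<\epsilon<1$ there are positive integers $N$ and $V$ as follows. Let
$X$ be a $3$-fold of $\epsilon$-Fano type and $f\colon X\to Z$ a Mori fibration
with $\dim Z>0$. Let $H$ be the very ample divisor on $Z$ chosen in Subsection
\ref{setting}, and put $L=-K_X+Nf^*H$. Then
\begin{enumerate}
\item $L$ is ample;
\item $L^3\leq V$;
\item $|3L|$ defines a birational map.
\end{enumerate}
\end{thm}

By Reid's Riemann--Roch formula, the index of $K_X$ is bounded as soon as
$-K_X\cdot c_2(X)$ is bounded from below. Any lower bound will do, however
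crude. So we do not look for positivity in the tangent sheaf. We twist the
\emph{cotangent} sheaf until the differentials of the map given by $|3L|$
become global sections, and apply the Hodge index theorem.

\begin{thm}\label{chern}
Let $X$ be a $\bQ$-factorial terminal projective $3$-fold, and $D$ a Weil
divisor such that $|D|$ defines a generically finite map and $K_X+6D$ is ample.
Then
$$
(K_X+6D)\cdot\big(c_2(X)+4K_X\cdot D+12D^2\big)\geq 0.
$$
\end{thm}

Several ideas below come from earlier work. The existence of some $\lambda$ in
Theorem \ref{surface} is known, by \cite{JiangBir} for the surfaces we need and
by \cite{Bir21} for pairs of bounded degree in any dimension; our contribution
is the short proof. For $\alpha$-invariants of surfaces, a bound of order
$\epsilon^3$ is due to Jiang--Zou \cite{JZ2}, who use the minimal model program
and dual graphs. Bie--Du--Yu \cite{BDY} extend it to higher dimensions, using
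Birkar's theorem. Weighted blow-ups and Newton polygons were applied to related
thresholds on surfaces in \cite{JZ1, Chen}, and Diophantine approximation is
familiar from the toric case (cf.\ \cite{Ambro}). Counting blow-ups by the drop
in the self-intersection of the boundary goes back to \cite{Alexeev, AM} and
also appears in \cite{JZ2}. Theorem \ref{chern} could be deduced from
\cite{Miyaoka}, but its direct proof takes a few lines. The use of the cone
theorem in Lemma \ref{nef} is Jiang's, and the passage from $c_2$ to
boundedness follows \cite{Kawamata, KMMT, Jiang}.

Section \ref{prelim} lists the results we quote. Theorems \ref{surface} and
\ref{polarization} are proved in Sections \ref{sec surface} and
\ref{sec polarization}, and Theorems \ref{chern} and \ref{main} in Section
\ref{sec main}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}\label{notation}
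In a \emph{pair} $(X,B)$, the variety $X$ is normal and projective, $B$ is an
effective $\bQ$-divisor, and $K_X+B$ is $\bQ$-Cartier. The pair is
\emph{$\epsilon$-lc} (resp.\ \emph{$\epsilon$-klt}) if every prime divisor on
or over $X$ has log discrepancy $\geq\epsilon$ (resp.\ $>\epsilon$). For
$\epsilon=0$ we say lc (resp.\ klt). For $\epsilon<1$ these conditions can be
checked on one log resolution. So, by Bertini's theorem, if $(X,B)$ is
$\epsilon$-lc and $M$ is an ample $\bQ$-divisor, then $(X,B+M')$ is
$\epsilon$-lc for some effective $M'\sim_\bQ M$.

A \emph{Mori fibration} is a morphism $f\colon X\to Z$ of normal projective
varieties such that $f_*\OO_X=\OO_Z$, $\dim Z<\dim X$, $X$ is $\bQ$-factorial
and terminal, $-K_X$ is $f$-ample, and $\rho(X/Z)=1$. A set of varieties is
\emph{bounded} if its members all occur, up to isomorphism, as fibers of one
projective morphism of schemes of finite type.

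\subsection{Weighted blow-ups}
Let $x,y$ be regular parameters at a point of a smooth surface $S$. For real
$t>0$, define the monomial valuation $v_t$ by
$$
v_t\Big(\sum c_{ij}x^iy^j\Big)=\min\{i+tj\mid c_{ij}\neq0\}.
$$
For coprime positive integers $a,b$, the exceptional curve of the blow-up with
weights $(a,b)$ has valuation $av_{b/a}$. Its log discrepancy with respect to
$(S,B)$ is $a+b-av_{b/a}(B)$. The following result goes back to Varchenko
(cf.\ \cite[Theorem 6.40]{KSC}).

\begin{thm}[{\cite[Theorem 1]{Kawakita}}]\label{weighted}
Let $(S,\Delta)$ be an lc pair with $S$ a smooth surface. A prime divisor of
log discrepancy $0$ whose center is a point $p\in S$ is the exceptional curve
of a weighted blow-up in suitable regular parameters at $p$.
\end{thm}

\subsection{Positivity and vanishing}
We use the cone theorem for arbitrary pairs. Here $\Nlc$ denotes the non-lc
locus.

\begin{thm}[{\cite[Theorem 1.1]{Fujino}}]\label{cone}
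For a pair $(X,\Delta)$, the cone $\NE(X)$ is the sum of
$\NE(X)_{K_X+\Delta\geq0}$, the image of $\NE(\Nlc(X,\Delta))$, and rays
spanned by curves $C$ with $0<-(K_X+\Delta)\cdot C\leq 2\dim X$.
\end{thm}

We also use the following textbook facts.
\begin{itemize}
\item[(F1)] (Kawamata--Viehweg, \cite[Theorem 1-2-5]{KMM}.) Let $(X,\Delta)$ be
klt, $f\colon X\to Z$ a projective morphism, and $D$ a $\bQ$-Cartier Weil
divisor with $D-K_X-\Delta$ $f$-ample. Then $R^if_*\OO_X(D)=0$ for $i>0$.
\item[(F2)] (Nadel, \cite[Theorem 9.4.17]{Laz}.) Let $\JJ$ be the multiplier
ideal of a pair $(X,\Delta)$; it is trivial exactly on the klt locus. If $D$ is
Cartier and $D-K_X-\Delta$ is ample, then $H^i(X,\JJ(D))=0$ for $i>0$.
\item[(F3)] (Siu, \cite[Theorem 2.2.15]{Laz}.) If $L,M$ are nef $\bQ$-divisors
on a projective $3$-fold and $L^3>3L^2\cdot M$, then $L-M$ is big.
\item[(F4)] (\cite[9.5.13]{Laz}.) A pair $(X,\Delta)$ is klt at every smooth
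point $x\in X$ with $\mult_x\Delta<1$.
\item[(F5)] (Mumford, \cite[Theorem 1.8.5]{Laz}.) Let $H$ be very ample on $Z$.
A coherent sheaf $\FF$ with $H^i(Z,\FF(-iH))=0$ for all $i>0$ is globally
generated.
\end{itemize}

\subsection{Reid's formula}
A terminal projective $3$-fold $X$ has isolated singularities. For a
$\bQ$-Cartier divisor $M$ one sets $M\cdot c_2(X)=\pi^*M\cdot c_2(Y)$, where
$\pi\colon Y\to X$ is a resolution that is an isomorphism over the smooth
locus. Thus $S\cdot c_2(X)=c_2(\Omega_X|_S)$ for a smooth projective surface
$S$ contained in the smooth locus.

\begin{thm}[{\cite[(10.3)]{Reid}}]\label{RR}
For such $X$ there are finitely many positive integers $r_i$, whose least
common multiple is the Cartier index of $K_X$, such that
$$
24\chi(\OO_X)=-K_X\cdot c_2(X)+\sum_i\Big(r_i-\frac1{r_i}\Big).
$$
\end{thm}

\subsection{Known boundedness results}\label{known}
The following results are also inputs of \cite{Jiang}. All of them predate the
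proof of the BAB conjecture in dimension three.

\begin{thm}\label{quoted}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Kawamata})} The $\bQ$-factorial terminal Fano $3$-folds of
Picard number one are bounded.
\item \textup{(\cite{Alexeev, AM})} Fix $\delta>0$. The projective surfaces $Z$
having an effective $\bR$-divisor $\Delta_Z$ with $(Z,\Delta_Z)$ $\delta$-lc
and $-(K_Z+\Delta_Z)$ ample are bounded.
\item \textup{(\cite[Corollary 1.7]{Bir16})} For $\epsilon>0$ there is
$\delta>0$ as follows. Let $(X,\Delta)$ be an $\epsilon$-lc $3$-fold pair and
$f\colon X\to Z$ a contraction with general fiber $\bP^1$. If
$K_X+\Delta\sim_\bQ f^*D$, then $D\sim_\bR K_Z+\Delta_Z$ for an effective
$\bR$-divisor $\Delta_Z$ with $(Z,\Delta_Z)$ $\delta$-lc.
\item \textup{(\cite[1.1, 1.2]{Kollar})} There is an integer $m_0>0$ as
follows. If $(X,\Delta)$ is a klt $3$-fold pair and $D$ is an ample Cartier
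divisor with $D-K_X-\Delta$ ample, then $m_0D$ is very ample.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{surface}}\label{sec surface}

Let $S,B,A$ be as in Theorem \ref{surface}. Fix a point $p\in S$ and regular
parameters $x,y$ at $p$, and put
$$
\varphi(t)=v_t(B),\qquad \psi(t)=1+t-\varphi(t).
$$
The function $\varphi$ is the minimum of finitely many functions
$\alpha+\beta t$ with $\alpha,\beta\geq0$. In particular, $\varphi(t)/t$ is
non-increasing. Since $(S,B)$ is $\epsilon$-lc,
\begin{equation}\label{rational}
\psi(b/a)\geq \epsilon/a
\end{equation}
for coprime positive integers $a,b$, and hence for all positive integers $a,b$.

\begin{lem}\label{small}
We have $\psi(t)\geq\epsilon^2/6$ for all $t\geq1$.
\end{lem}

\begin{proof}
If $\varphi(t)=\alpha+\beta t$ at some $t\geq1$, with $\alpha,\beta\geq 0$,
then $\beta\leq\varphi(t)/t\leq\varphi(1)\leq2$ by \eqref{rational}. So the
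slopes of $\psi$ on $[1,\infty)$ lie in $[-1,1]$. By Dirichlet's theorem, there
are integers $a,b$ with
$$
1\leq a\leq\lceil2/\epsilon\rceil\leq3/\epsilon,\qquad |at-b|\leq\epsilon/2.
$$
As $t\geq 1$, we have $b\geq a$. Therefore
$$
\psi(t)\geq\psi\Big(\frac ba\Big)-\Big|t-\frac ba\Big|
\geq\frac{\epsilon}{2a}\geq\frac{\epsilon^2}{6}.
$$
\end{proof}

\begin{lem}\label{large}
If $n$ is a positive integer with $\varphi(n)/n\geq1-\epsilon/2$, then
$n\leq16d^2/\epsilon$.
\end{lem}

\begin{proof}
Blow up successively the points $p_1=p,p_2,\dots,p_n$, where $p_{k+1}$ is the
point at which the $k$-th exceptional curve meets the strict transform of
$(y=0)$. Write $B=\sum b_i\Gamma_i$ with distinct prime divisors $\Gamma_i$, so
that $b_i\leq1-\epsilon$. Let $m_{ik}$ be the multiplicity at $p_k$ of the
strict transform of $\Gamma_i$, and put $m_k=\sum_ib_im_{ik}$. After $k$
blow-ups we use the coordinates $x,\,y/x^k$, in which the exceptional locus is
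$(x=0)$. Hence $v_n$ is the order along the last exceptional curve,
$v_n(\Gamma_i)=\sum_km_{ik}$, and $\varphi(n)=\sum_km_k$.

The strict transforms of the $\Gamma_i$ meet each other non-negatively and have
non-negative arithmetic genus. This gives
\begin{align*}
\sum_km_{ik}m_{jk}&\leq\Gamma_i\cdot\Gamma_j\qquad(i\neq j),\\
\sum_km_{ik}(m_{ik}-1)&\leq\Gamma_i^2+K_S\cdot\Gamma_i+2
\leq\Gamma_i^2+3A\cdot\Gamma_i.
\end{align*}
Multiply these by $b_ib_j$ and $b_i^2$ respectively, and sum over all ordered
pairs $(i,j)$. Since $b_i^2\leq(1-\epsilon)b_i$, we obtain
$$
\sum_km_k(m_k-1+\epsilon)\leq B^2+3A\cdot B\leq4d^2,
$$
where $B^2\leq(A\cdot B)^2/A^2\leq d^2$ by the Hodge index theorem. The mean of
the $m_k$ is $m=\varphi(n)/n\geq1-\epsilon/2$. By convexity, the left-hand side
is at least $nm(m-1+\epsilon)\geq n\epsilon/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
We may assume $B\neq0$. Let $c$ be the largest number such that $(S,cB)$ is lc,
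and put $\lambda_0=\epsilon^3/(108d^2)$. It is enough to show
$1/c\leq1-\lambda_0$, since then $c>1+\lambda_0$.

Let $E$ be a prime divisor of log discrepancy $0$ for $(S,cB)$. If $E$ is a
curve on $S$, then $1/c=\mult_EB\leq1-\epsilon$. Otherwise, by Theorem
\ref{weighted}, we can choose $p,x,y$ so that the valuation of $E$ is a
multiple of $v_t$ for some $t\geq1$. Then $1/c=\varphi(t)/(1+t)$. Let
$n=\lfloor t\rfloor$. If $n>16d^2/\epsilon$, then Lemma \ref{large} gives
$$
\frac1c\leq\frac{\varphi(t)}t\leq\frac{\varphi(n)}n<1-\frac\epsilon2.
$$
If $n\leq16d^2/\epsilon$, then $1+t\leq18d^2/\epsilon$, and Lemma \ref{small}
gives $1-1/c=\psi(t)/(1+t)\geq\lambda_0$.
\end{proof}

\section{Proof of Theorem \ref{polarization}}\label{sec polarization}

\subsection{Setting}\label{setting}
Let $f\colon X\to Z$ be a Mori fibration with $\dim X=3$ and $\dim Z>0$. Let
$(X,B_0)$ be $\epsilon$-klt with $-(K_X+B_0)$ ample. By (F1),
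$H^i(X,\OO_X)=0$ for $i>0$. Adding a general ample $\bQ$-divisor to $B_0$, we
fix an $\epsilon$-lc pair $(X,B)$ with
$$
B\sim_\bQ-K_X.
$$

If $\dim Z=1$, then $Z=\bP^1$ because $H^1(X,\OO_X)=0$. In this case let $H$ be
a point and put $e=0$.

If $\dim Z=2$, take an ample $\bQ$-divisor $M$ on $Z$ so small that
$-(K_X+B_0)-f^*M$ is ample. Then there is an $\epsilon$-lc pair $(X,\Delta)$
with $K_X+\Delta\sim_\bQ-f^*M$. By Theorem \ref{quoted}(3) and (2), $Z$ lies in
a bounded family. So we can choose a very ample divisor $H$ on $Z$ with
$e:=H^2\leq e_0$, where $e_0$ depends only on $\epsilon$.

From now on the two cases are treated together. A general fiber $F$ of $f$ lies
in the smooth locus of $X$, and is $\bP^1$ or a smooth del Pezzo surface. In
particular $-3K_F$ is very ample. Let $G$ be a general member of $|f^*H|$. It is
a smooth, irreducible, birationally ruled surface in the smooth locus of $X$, so
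$$
K_G^2\leq9,\qquad\chi(\OO_G)\leq1.
$$
Put $T=G|_G$. This nef class is zero if $\dim Z=1$, and is numerically $eF$ if
$\dim Z=2$. In both cases
\begin{equation}\label{on G}
-K_X|_G=-K_G+T,\qquad T^2=0,\qquad -K_G\cdot T=2e.
\end{equation}

On a fixed log resolution of $(X,B)$, the pullback of $G$ is smooth and
transversal to the boundary and the exceptional divisors. Restricting the
discrepancy formula to it shows two things: $(G,B|_G)$ is $\epsilon$-lc, and
$(X,sB)$ is klt near $G$ whenever $(G,sB|_G)$ is klt.

\subsection{Boundedness of ampleness}

\begin{lem}\label{klt}
There is a rational number $\lambda>0$, depending only on $\epsilon$, such that
$(X,(1+\lambda)B)$ is klt outside finitely many fibers of $f$.
\end{lem}

\begin{proof}
Put $k=\lceil3/\epsilon\rceil$. We first check that $-K_G+kT$ is nef. Let
$C\subset G$ be an irreducible curve. If $f$ contracts $C$, then $T\cdot C=0$
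and $-K_G\cdot C>0$. Otherwise $T\cdot C\geq1$. If $C^2\geq0$, then
$(T-K_G)\cdot C=B|_G\cdot C\geq0$. If $C^2<0$, then
$$
(T-K_G)\cdot C=B|_G\cdot C\geq(1-\epsilon)C^2\geq-(1-\epsilon)(K_G\cdot C+2),
$$
so $\epsilon K_G\cdot C\leq T\cdot C+2\leq3T\cdot C$. This proves nefness.

Since $-K_X$ is $f$-ample, $-K_G+jT$ is ample for $j\gg0$, and hence for every
$j>k$. So $A=-K_G+2kT$ is ample, and $A-K_G=2(-K_G+kT)$ is nef. By
\eqref{on G},
$$
A\cdot B|_G\leq A^2=K_G^2+8ke\leq9+8ke_0.
$$
Theorem \ref{surface} now gives $\lambda$ such that $(G,(1+\lambda)B|_G)$ is
klt. Thus the non-klt locus of $(X,(1+\lambda)B)$ misses $G$. Its image in $Z$
is closed and misses an ample divisor, so it is finite.
\end{proof}

The next argument is that of \cite[Lemma 3.2]{JiangBir}. Put
$N_0=\lceil6/\lambda\rceil$.

\begin{lem}\label{nef}
The divisor $-K_X+jG$ is ample for every rational number $j>N_0$.
\end{lem}

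\begin{proof}
Apply Theorem \ref{cone} to $\Delta=(1+\lambda)B$, and note that
$K_X+\Delta\equiv-\lambda K_X$ is $f$-ample. We claim that $K_X+\Delta+6G$ is
non-negative on every summand. For the first summand this holds because $G$ is
nef. For the second it holds because, by Lemma \ref{klt}, $f$ contracts every
curve in $\Nlc(X,\Delta)$. Finally, a curve $C$ with
$0<-(K_X+\Delta)\cdot C\leq6$ is not contracted by $f$, so $G\cdot C\geq1$.

Hence $-K_X+N_0G$ is nef. As $-K_X+jG$ is ample for $j\gg0$, it is ample for
all $j>N_0$.
\end{proof}

Set $N=2N_0+2$ and $L=-K_X+NG$. Then $L$ is ample, which is Theorem
\ref{polarization}(1). By \eqref{on G},
\begin{equation}\label{numbers}
L\cdot G^2=2e,\qquad 0<L^2\cdot G=K_G^2+4(N+1)e\leq9+4(N+1)e_0.
\end{equation}

\subsection{Boundedness of volumes}
If $L^3$ were large, a certain Hilbert polynomial would have too many zeros.
This is the device of Kobayashi--Ochiai \cite{KO}, applied here to a multiplier
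ideal.

\begin{proof}[Proof of Theorem \ref{polarization}(2)]
Put $s=\lambda/(28(1+\lambda))$ and $w=3/s$. We show that
$-K_X-wG=L-(N+w)G$ is not big. By (F3) and \eqref{numbers}, this gives
$$
L^3\leq3(N+w)\big(9+4(N+1)e_0\big).
$$

Suppose that $-K_X-wG\sim_\bQ D+M$ with $D$ effective and $M$ ample. For a
general fiber $F$, the degree of $D|_F$ in the embedding by $|{-3K_F}|$ is at
most that of $-K_F$, which is at most $27$. Hence
$\mult_xD\leq\mult_x(D|_F)\leq27$ for all $x\in F$, and $(X,\frac1{28}D)$ is
klt near $F$ by (F4). By Lemma \ref{klt}, so is $(X,(1+\lambda)B)$. Now $B+sD$
is a convex combination of $(1+\lambda)B$ and $\frac1{28}D$. Therefore
$(X,\Delta)$ is klt near $F$, where
$$
\Delta=(1-s)B+sD\leq B+sD.
$$

Let $\JJ$ be the multiplier ideal of $(X,\Delta)$. The function
$$
h(j)=\chi(X,\JJ(jG))=\sum_i(-1)^i\chi\big(Z,(R^if_*\JJ)(jH)\big)
$$
is a polynomial of degree at most $\dim Z\leq2$. Since
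$-(K_X+\Delta)\sim_\bQ sM+3G$, (F2) gives $h(j)=h^0(X,\JJ(jG))$ for all
integers $j\geq-3$. So $h$ vanishes at $-1,-2,-3$, and is identically zero. But
the subscheme defined by $\JJ$ misses $F$, so it is contained in a member of
$|jG|$ for $j\gg0$. Then $h(j)>0$, a contradiction.
\end{proof}

\subsection{Birationality}

\begin{proof}[Proof of Theorem \ref{polarization}(3)]
For $j\leq3$, the divisor $3L-jG-K_X=-4K_X+(3N-j)G$ is ample by Lemma \ref{nef},
because $3N-3>4N_0$. Let $\FF=f_*\OO_X(3L-G)$. Applying (F1) over $Z$ and over
a point, we get
$$
H^i(Z,\FF(-iH))=H^i\big(X,\OO_X(3L-(i+1)G)\big)=0\qquad(i=1,2).
$$
By (F5), $\FF$ is globally generated. Its fiber at a general point of $Z$ is
$H^0(F,\OO_F(-3K_F))$, so $|3L-G|$ embeds the general fiber $F$. Since $|G|$
separates the fibers of $f$, the map defined by $|3L|$ is birational.
\end{proof}

\section{Proof of the main theorem}\label{sec main}

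\subsection{A lower bound for $c_2$}

\begin{proof}[Proof of Theorem \ref{chern}]
Choose $s_0,\dots,s_3\in H^0(X,\OO_X(D))$ such that $s_1/s_0$, $s_2/s_0$,
$s_3/s_0$ are algebraically independent. On the smooth locus of $X$, the forms
$$
\omega_i=s_0^2\,d(s_i/s_0)=s_0\,ds_i-s_i\,ds_0\qquad(i=1,2,3)
$$
are regular sections of $\Omega_X(2D)$, and they form a basis at the generic
point. Take $m>0$ such that $m(K_X+6D)$ is very ample, and let $S$ be a general
member of its linear system. Then $S$ is a smooth surface in the smooth locus
of $X$, and the $\omega_i$ form a basis of $\EE=\Omega_X(2D)|_S$ at the generic
point of $S$. The class $c_1=c_1(\EE)=(K_X+6D)|_S$ is ample, and
$$
c_2(\EE)=m(K_X+6D)\cdot\big(c_2(X)+4K_X\cdot D+12D^2\big).
$$

Let $\EE_i\subset\EE$ be the saturation of the subsheaf generated by
$\omega_1,\dots,\omega_i$, and let $\EE_0=0$. Each $\EE_i/\EE_{i-1}$ is torsion
free of rank one and has a non-zero section. So it is isomorphic to
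$\mathcal{I}_{W_i}(D_i)$ for a finite subscheme $W_i$ and a divisor $D_i\geq0$.
Thus $c_1=\sum D_i$ and
$c_2(\EE)=\sum_{i<j}D_i\cdot D_j+\sum\operatorname{length}W_i$. The numbers
$c_1\cdot D_i$ are non-negative and have sum $c_1^2$. By the Hodge index
theorem,
$$
2c_2(\EE)\geq c_1^2-\sum_iD_i^2
\geq c_1^2-\sum_i\frac{(c_1\cdot D_i)^2}{c_1^2}\geq0.
$$
\end{proof}

\subsection{Boundedness of Gorenstein indices}

\begin{lem}\label{index}
In the setting of Subsection \ref{setting}, $rK_X$ is Cartier for a positive
integer $r$ depending only on $\epsilon$.
\end{lem}

\begin{proof}
The divisor
$$
P=K_X+18L=17L+NG=-17K_X+18NG
$$
is ample. By Theorem \ref{polarization}(3), we may apply Theorem \ref{chern} to
$D=3L$. Substituting $K_X=NG-L$, we get
$$
P\cdot c_2(X)\geq-(17L+NG)\cdot L\cdot(96L+12NG).
$$
By \eqref{numbers} and $L^3\leq V$, the right-hand side is bounded from below
in terms of $\epsilon$. On the other hand, the normal bundle sequence of $G$,
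Noether's formula, and \eqref{numbers} give
$$
G\cdot c_2(X)=c_2(G)-K_G\cdot T=12\chi(\OO_G)-K_G^2+2e\leq12+(4N+6)e_0.
$$
Hence
$$
-K_X\cdot c_2(X)=\tfrac1{17}(P-18NG)\cdot c_2(X)\geq-R
$$
for a positive integer $R$ depending only on $\epsilon$. Since $\chi(\OO_X)=1$,
every $r_i$ in Theorem \ref{RR} is at most $R+25$. We take $r=(R+25)!$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\colon X\to Z$ be a Mori fibration, where $X$ is a $3$-fold of
$\epsilon$-Fano type. When $Z$ is a point, Theorem \ref{quoted}(1) applies.

Otherwise, Theorem \ref{polarization} and Lemma \ref{index} show that $rL$ is
an ample Cartier divisor with $(rL)^3\leq r^3V$. As $(X,B)$ is klt and
$K_X+B\sim_\bQ0$, the divisor $m_0rL$ is very ample by Theorem
\ref{quoted}(4). It embeds $X$ as a non-degenerate subvariety of degree at most
$q=(m_0r)^3V$, necessarily in a projective space of dimension at most $q+2$.
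Such subvarieties are parametrized by finitely many Chow varieties, so they
form a bounded family.
\end{proof}

\end{document}
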